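# Monodromy, genus and exact limit of the Bassa–Beelen–Garcia–Stichtenoth towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chen and Hu identified the Bassa–Beelen–Garcia–Stichtenoth (BBGS) towers of type $(j,k)$ with towers of Drinfeld modular curves, assuming that the characteristic $p$ does not divide $k$. We prove a modular interpretation in every characteristic, show that the defining equations are absolutely irreducible at every step, and extend the recursion to all levels. The main tool is an exact computation of the adelic monodromy group. It also gives a closed formula for the genus of every curve in the towers. Finally, we prove that the BBGS lower bound is the exact limit of these towers and of every congruence family of the same type.

## 1. Introduction

### 1.1 Setting

Let $q$ be a power of a prime $p$. Let $m=j+k$ with $j,k\ge1$ coprime, and fix integers $a,b$ with $ak-bj=1$. Put
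$$\mathbb F=\mathbb F_{q^m},\qquad \nu_i=\frac{q^i-1}{q-1},\qquad \mathrm{Tr}_i(x)=\sum_{l=0}^{i-1}x^{q^l},\qquad \delta=\frac1{q^j-1}+\frac1{q^k-1}.$$
We write $\mathfrak g$ for the genus. The three towers are defined recursively over $\mathbb F$ by
$$\mathcal F(x,y)=\mathrm{Tr}_j\big(y/x^{q^k}\big)+\mathrm{Tr}_k\big(y^{q^j}/x\big)-1,$$
$$\mathcal G(x,y)=y\Big(\sum_{i=0}^{j-1}\frac{y^{\nu_i}}{x^{\nu_{k+i}}}+\sum_{i=j}^{m-1}\frac{y^{\nu_i}}{x^{\nu_{i-j}}}\Big)^{q-1}-x,\qquad
\mathcal H(x,y)=\frac{\mathrm{Tr}_j(y)-a}{\mathrm{Tr}_j(x)^{q^k}-a}-\frac{\mathrm{Tr}_k(y)^{q^j}-b}{\mathrm{Tr}_k(x)-b}.$$

Let $A=\mathbb F_q[T]$ and $K=\mathbb F(g)$, and let $\tau$ be the $q$-Frobenius. Let $\phi$ be the Drinfeld module $\phi_T=-\tau^m+g\tau^j+1$. Put
$$t=1-T,\qquad s=t^k,\qquad S=1-s,\qquad B=\mathbb F_q[s]\subseteq A,\qquad \hat B=\prod_{\ell\ne(s)}B_\ell ,$$
where $B_\ell$ is the completion of $B$ at the maximal ideal $\ell$. Thus $\phi_t=\tau^m-g\tau^j$. A *level* is a nonconstant $N\in B$ prime to $s$.

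A finite Galois set of level structures on $\phi$ defines a smooth projective curve over the $g$-line, possibly disconnected. For $\mu\in\mathbb F^\times$, multiplication by $\mu$ is an isomorphism from the module with parameter $g$ to the one with parameter $\mu^{1-q^j}g$. We call this action *scaling*. We consider the following curves.

* For $N\in A$ prime to $t$, the curve $\dot X(N)$ classifies submodules $C\subset\phi[N]$ with $C\cong A/N$. Put $X(N)=\dot X(N)/\mathbb F^\times$. The curve $\ddot X(T^n)$ also records a nonzero $x\in C\cap\phi[T]$.
* For a level $N$ and $1\le r<m$, the curve $\dot Y^r(N)$ classifies $A$-submodules $E\subset\phi[N]$ with $E\cong(A/N)^r$ and $\mathbb F_{q^k}E=E$.
* Put $\dot Y_n=\dot Y^1(S^n)$ and $Y_n=\dot Y_n/\mathbb F^\times$. The curve $\ddot Y_n$ also records a nonzero $x\in E\cap\phi[T]$.

### 1.2 Previous results

Bassa, Beelen, Garcia and Stichtenoth [BBGS1] proved that the towers have limit **at least** $2/\delta$ over $\mathbb F$. They computed the genus of the second field and bounded the later genera from above. In [BBGS2] they described the groups of the Galois closure as extensions of an undetermined subgroup of $\mathrm{GL}_{m-1}(\mathbb F_q)$ by a $p$-group.

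Chen, Chen and Hu [CCH] proved that, **if $p\nmid k$**, the curves $\ddot X(T^n)$, $\dot X(T^n)$ and $X(T^n)$ are given by $\mathcal F$, $\mathcal G$ and $\mathcal H$. This generalizes Elkies' theorem for $m=2$ [E]. They introduced $\ddot Y_n$ as an auxiliary curve under the same hypothesis. Chen, Hu, Zhang and Zheng [CHZZ] treat geometric irreducibility for $(m,j)=(3,2)$ and leave general $(m,j)$ for future work.

Gekeler [G] studied Galois groups and ramification of such families in generic characteristic, and obtained good towers of general level by reduction. Our $\phi$ has special characteristic, where Devic and Pink [DP] determine adelic images **up to commensurability**.

For $m=2$ the genera and the limit are classical [GS]. For $m=3$, Anbar, Beelen and Nguyen [ABN] found the exact limit. I know of no determination of the genera or of the limit for $m\ge4$.

### 1.3 New results

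The following theorems hold for all $q,j,k$ as above.

**Theorem 1 (monodromy).** There is a Galois extension $K_\infty/K$ with group $\Gamma=\mathrm{SL}_m(\hat B)$ that has the following properties.

(a) Its constant field is $\mathbb F$, only $g=\infty$ ramifies, and $g=0$ splits completely.

(b) For every level $N$, the fixed field $K_N$ of $\ker(\Gamma\to\mathrm{SL}_m(B/N))$ satisfies $\bar{\mathbb F}K_N=\bar{\mathbb F}(g,\phi[N])$. So the geometric Galois group of $\phi[N]$ is exactly $\mathrm{SL}_m(B/N)$.

Moreover, for $N\in A$ prime to $t$, each of $\dot X(N)$ and $X(N)$ is geometrically irreducible if and only if $t^k$ generates the $\mathbb F_q$-algebra $A/N$.

**Theorem 2 (Elkies' theorem in every characteristic and at every level).**

(a) The curves $\ddot Y_n,\dot Y_n,Y_n$ are geometrically irreducible. Their function fields are, respectively,
$$\begin{aligned}
F_n&=\mathbb F(x_1,\dots,x_n),& \mathcal F(x_i,x_{i+1})&=0,\\
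G_n&=\mathbb F(X_1,\dots,X_n),& \mathcal G(X_i,X_{i+1})&=0,\\
H_n&=\mathbb F(u_2,\dots,u_n)\quad(n\ge2),& \mathcal H(u_i,u_{i+1})&=0,
\end{aligned}$$
with $H_1=\mathbb F(x_1^{q^m-1})$. Every step has degree exactly $q^{m-1}$, also over $\bar{\mathbb F}$.

(b) Let $k_p$ be the largest power of $p$ dividing $k$, and let $n'=\lceil n/k_p\rceil$. Then $\ddot Y_{n'},\dot Y_{n'},Y_{n'}$ are irreducible components of $\ddot X(T^n),\dot X(T^n),X(T^n)$. They are the whole curves if and only if $p\nmid k$ or $n=1$.

(c) For every level $N$ and $1\le r<m$, the curves $\dot Y^r(N^n)$ are geometrically irreducible and form a recursive tower. Precisely, for $n\ge2$ and away from $g=\infty$, the curve $\dot Y^r(N^n)$ is the fibre product of $n-1$ copies of $\dot Y^r(N^2)$ over $\dot Y^r(N)$. The two maps are $(\phi,E)\mapsto(\phi/E[N],E/E[N])$ and $(\phi,E)\mapsto(\phi,E[N])$.

Theorem 2 contains the main theorem of [CCH]. Part (b) also shows that their statement fails whenever $p\mid k$ and $n\ge2$, so the change of moduli problem is necessary.

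**Theorem 3 (genus).** Put $Q=q^{n-1}$ and
$$\Sigma_n=\sum_{i=1}^{n-1}q^{(j-1)(i-1)+(k-1)(n-i-1)+\min(i,n-i)-1},\qquad
\Delta_n=\delta Q^{m-1}-\frac{Q^{k-1}}{q^j-1}-\frac{Q^{j-1}}{q^k-1}-\Sigma_n .$$
For all $n\ge1$,
$$\begin{aligned}
2\mathfrak g(F_n)-2&=(q^m-1)\Delta_n-Q^{j-1}-Q^{k-1}-(q-1)\Sigma_n,\\
2\mathfrak g(G_n)-2&=\nu_m\Delta_n-Q^{j-1}-Q^{k-1}-\gcd(m,q-1)\,\Sigma_n,\\
2\mathfrak g(H_n)-2&=\Delta_n-Q^{j-1}-Q^{k-1}-\Sigma_n .
\end{aligned}$$

**Theorem 4 (exact limit).** Let $(L_n)$ be any sequence of finite extensions of $K$ inside $K_\infty$ with $[L_n:K]\to\infty$. Let $C_n$ be the corresponding curves. For every $r\ge1$,
$$\lim_{n\to\infty}\frac{\#C_n(\mathbb F_{q^{mr}})}{\mathfrak g(C_n)}=2\Big(\frac1{q^j-1}+\frac1{q^k-1}\Big)^{-1}.$$
This applies to $(F_n)$, $(G_n)$ and the towers of Theorem 2(c). The same formula holds for $(H_n)$.

Theorem 4 does not raise the known lower bound for Ihara's constant. It shows that no choice of congruence subgroups of $\Gamma$ can raise it.

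## 2. The Galois representation

Since $m\equiv j\pmod k$, we have $\phi_t\mu=\mu^{q^j}\phi_t$ for $\mu\in\mathbb F_{q^k}$. So $\phi$ extends to an action of the skew polynomial ring
$$\mathcal O=\mathbb F_{q^k}\{t\},\qquad t\mu=\mu^{q^j}t,$$
in which $B$ is central. This is an instance of Pink's observation that endomorphism rings can grow on restriction to a subring (see [DP, §1]).

**Lemma 5.** Let $\sigma$ generate $\mathrm{Gal}(\mathbb F_{q^d}/\mathbb F_q)$. Let $\mathcal C=\mathbb F_{q^d}\{\pi\}$ with $\pi\mu=\sigma(\mu)\pi$, regarded as a $B$-algebra by $s=\pi^d$. Then $\mathcal C\otimes_B\hat B\cong M_d(\hat B)$.

*Proof.* The norm from $\mathbb F_{q^d}\otimes_{\mathbb F_q}\hat B$ to $\hat B$ is surjective on units, because the extension is unramified at every $\ell$. Choose a unit $c$ of norm $s$, and let $\pi$ act on $\mathbb F_{q^d}\otimes\hat B$ as $c\sigma$. This gives the isomorphism, since $\mathrm{End}_{\mathbb F_q}(\mathbb F_{q^d})=\bigoplus_{i<d}\mathbb F_{q^d}\sigma^i$. ∎

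Let $P$ be the standard module of $\mathcal O\otimes_B\hat B\cong M_k(\hat B)$. It is free of rank one over $A\otimes_B\hat B$, because $P^k\cong\mathcal O\otimes_B\hat B$ is free of rank $k$.

For a level $N$, the scheme $\phi[N]$ is finite étale over the affine $g$-line, and its points form a free $A/N$-module of rank $m$. By Morita equivalence, $V_N=\mathrm{Hom}_{\mathcal O}(P/N,\phi[N])$ is free of rank $m$ over $B/N$, and
$$\phi[N]=P\otimes_{\hat B}V_N\cong A\otimes_BV_N,\qquad \mathrm{Aut}_{\mathcal O}(\phi[N])=\mathrm{GL}(V_N).\tag{1}$$
The $\mathcal O$-submodules of $\phi[N]$ correspond to the $B$-submodules of $V_N$. Those classified by $\dot Y^r(N)$ correspond to the free submodules of rank $r$. These are direct summands, as $B/N$ is self-injective.

Suppose $\sigma\in\mathrm{Gal}(K^{\rm sep}/K)$ acts on $\bar{\mathbb F}$ as $\tau^{md}$, with $d\in\hat{\mathbb Z}$. Define
$$\rho(\sigma)=t^{-d}\sigma\quad\text{on }\phi[N].$$
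This makes sense because $t$ acts invertibly on the finite set $\phi[N]$. The map $\rho(\sigma)$ is $\mathcal O$-linear, since $t$ commutes with $\sigma$ and twists $\mathbb F_{q^k}$ in the same way as $\tau^m$. In the limit over $N$ we obtain a homomorphism
$$\rho:\mathrm{Gal}(K^{\rm sep}/K)\to\mathrm{GL}_m(\hat B).$$

Let $K_\infty$ be the fixed field of $\ker\rho$. It is unramified away from $\infty$. At $g=0$ we have $\phi_t=\tau^m$, so $\rho$ kills the Frobenius and this place splits completely. Hence the constant field is $\mathbb F$, and the image of $\rho$ equals the geometric Galois group of the torsion. Parts (a) and (b) of Theorem 1 will therefore follow once we show that this image is $\Gamma$.

The element $t$ preserves every $A$-submodule of $\phi[N]$ and fixes $\phi[T]$ pointwise. So Galois acts through $\rho$ on all the level structures of §1.1.

## 3. The inertia group at infinity

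For a direct summand $W$ of a free module $V$, let $U(W)$ be the group of all automorphisms of $V$ that are trivial on $W$ and on $V/W$. Put $\kappa=(q^j-1)\nu_k$.

**Proposition 6.** Let $N$ be a level, and let $I\subset\mathrm{GL}(V_N)$ be an inertia group at $g=\infty$. There is a decomposition $V_N=W_0\oplus W_1$ into free modules of ranks $j$ and $k$ with the following properties.

(a) The lower ramification groups are $I_1=\dots=I_{\nu_m}=U(W_0)$ and $I_{\nu_m+1}=1$. Also $[I:I_1]=\kappa$.

(b) The modules $W_0$ and $V_N/W_0$ are vector spaces over $\mathbb F_{q^j}$ and $\mathbb F_{q^k}$, compatibly with the action of $B$. The group $I$ acts on them through surjective characters $\alpha:I\to\mathbb F_{q^j}^\times$ and $\beta:I\to\mathbb F_{q^k}^\times$, whose common kernel is $I_1$.

*Proof.* We write down Drinfeld's Tate uniformization [D, §7] explicitly. Let $L=\bar{\mathbb F}((1/g))$. Choose $\theta$ with $\theta^{q^j-1}=-1/g$, put $\varepsilon=\theta^{q^m-1}$, and normalize the valuation by $v(\varepsilon)=1$. Then $\theta^{-1}\phi_t\theta=\tau^j+\varepsilon\tau^m$.

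*The exponential.* Define
$$c_0=1,\qquad c_i=\sum_{l\ge0}\big(\varepsilon c_{i-1}^{q^m}\big)^{q^{jl}}\in\mathbb F_p[[\varepsilon]],\qquad \mathbf e=\theta\sum_{i\ge0}c_i\tau^{ki}.$$
The relations $c_i=c_i^{q^j}+\varepsilon c_{i-1}^{q^m}$ say that $\phi_t\mathbf e=\mathbf e\tau^j$.

We have $v(c_{i+1})-v(c_i)=q^{mi}$. So the Newton polygon of $\mathbf e$ has slopes $q^{ji}/(q^k-1)$, with lengths $q^{k(i+1)}-q^{ki}$, for $i\ge0$. In particular $\mathbf e$ is entire. It is $\mathcal O$-linear when $t$ acts on its source as $\tau^j$.

Let $\omega$ be a zero of $\mathbf e$ of valuation $-1/(q^k-1)$. Then
$$\mathcal O\omega=\bigoplus_{i\ge0}\mathbb F_{q^k}\omega^{q^{ji}}$$
is a free $\mathcal O$-module contained in $\ker\mathbf e$. Counting its elements of each valuation shows that it equals $\ker\mathbf e$.

*The torsion.* The element $N=N(s)$ acts on the source as $N(\tau^{jk})$. Let $Z\subset\bar{\mathbb F}$ be the kernel of this operator, and choose $w$ with $N(\tau^{jk})w=\omega$. Consider
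$$Z\oplus\mathcal O/N\longrightarrow\phi[N],\qquad (z,\xi)\longmapsto\mathbf e(z+\xi w).\tag{2}$$
If $z+\xi w=\eta\omega$ with $\eta\in\mathcal O$, then applying $N$ gives $\xi=N\eta$, and so $z=0$. Thus (2) is injective. Both sides have $|B/N|^{mk}$ elements, so (2) is an isomorphism of $\mathcal O$-modules.

Let $W_0$ and $W_1$ correspond to the two summands. Since $\mathcal O/N\cong(P/N)^k$, the module $W_1$ is free of rank $k$. Hence $W_0$ is free of rank $j$.

*The tame part.* The elements $\theta$ and $\omega$ generate tame cyclic extensions of $\bar{\mathbb F}((\varepsilon))$ of degrees $q^m-1$ and $q^k-1$. For $\omega$ this follows from the first segment of the Newton polygon. The two extensions meet in the one of degree $q-1$. So their compositum $L'=L(\theta,\omega)$ has degree $\nu_k$ over $L(\theta)$ and degree $\kappa$ over $L$. In $L'$, the element $\omega$ has a pole of order $\nu_m$.

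*The wild part.* Since $p\nmid\nu_m$, the equation for $w$ shows that $L''=L'(w)$ is totally ramified over $L'$ of degree $|Z|$. Its Galois group consists of all translations $w\mapsto w+z$ with $z\in Z$.

In $L''$, the element $w$ has a pole of order $\nu_m$, which is prime to $p$. If a nontrivial translation $\sigma$ has lower ramification break $i$, then $\sigma w-w$ has order $i-\nu_m$. But $\sigma w-w$ is a nonzero constant, so $i=\nu_m$.

*The action.* Let $\sigma\in\mathrm{Gal}(L^{\rm sep}/L)$, and write $\sigma\theta=\alpha\theta$ with $\alpha\in\mathbb F_{q^j}^\times$. Every $\alpha$ occurs. By induction $\sigma c_i=\alpha^{q^{ki}-1}c_i$, so $\sigma(\mathbf e(y))=\mathbf e(\alpha\,\sigma y)$. It follows that
$$\alpha\,\sigma\omega=\beta\omega,\qquad \alpha\,\sigma w=\beta w+z,\qquad\text{for some }\beta\in\mathbb F_{q^k}^\times,\ z\in Z.$$
The character $\beta=\sigma(\theta\omega)/(\theta\omega)$ is surjective, because $v(\theta\omega)=-\frac{q^k}{q^k-1}\,v(1/g)$.

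Under (2), $\sigma$ multiplies $Z$ by $\alpha$ and sends $(0,1)$ to $(z,\beta)$. So it acts on the quotient $\mathcal O/N$ by right multiplication by $\beta$. These formulas show that $L(\phi[N])=L''$. They also show that $\mathrm{Gal}(L''/L')$ realizes every element of $\mathrm{Hom}_{\mathcal O}(\mathcal O/N,Z)=Z$, so this group is $U(W_0)$. ∎

## 4. Proof of Theorem 1

For a vector $v$ and a linear form $f$, write $vf$ for the map $y\mapsto f(y)v$.

**Lemma 7.** Let $V$ be free of finite rank over a finite local ring $R$, and let a bar denote reduction to the residue field. Suppose that a subgroup $G\subset\mathrm{GL}(V)$ contains $U(W)$ for some nonzero proper direct summand $W$. If the normalizer of $G$ acts irreducibly on $\bar V$, then $G\supseteq\mathrm{SL}(V)$.

*Proof.* Take such a $W$ of least rank. By irreducibility, it has a translate $W'$ under the normalizer with $\bar W'\ne\bar W$. Then $U(W')\subset G$.

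Choose $v\in W$ and $v'\in W'$ with $\bar v\notin\bar W'$ and $\bar v'\notin\bar W$. Choose a form $f$ that vanishes on $W'$ and has $f(v)=1$. Put $W^\circ=W\cap\ker f$, so that $W=W^\circ\oplus Rv$. The element $1+v'f\in G$ maps $W$ to $W''=W^\circ\oplus R(v+v')$. Hence $U(W'')\subset G$.

The module $W^\circ\oplus Rv\oplus Rv'$ is a direct summand of $V$. So every form $h$ vanishing on $W^\circ$ is a sum $h_1+h_2$, with $h_1$ vanishing on $W$ and $h_2$ vanishing on $W''$. For $y\in W^\circ$ we get
$$1+yh=(1+yh_1)(1+yh_2)\in G.$$
Thus $U(W^\circ)\subset G$, and minimality forces $W^\circ=0$.

So $W$ has rank one. By irreducibility, generators of suitable translates of $W$ form a basis of $V$. The group $G$ contains all elementary matrices in this basis, and these generate $\mathrm{SL}(V)$. ∎

Fix a level $N$, and let $G$ be the image of $\rho$ in $\mathrm{GL}(V_N)$. It equals the geometric monodromy group. By Proposition 6, the determinant is trivial on wild inertia. The affine line over $\bar{\mathbb F}$ has no nontrivial connected tame étale cover, so $G\subseteq\mathrm{SL}(V_N)$.

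For the reverse inclusion, take $g=0$ as base point. On this fibre $t=\tau^m$. Two kinds of $\mathcal O$-linear automorphisms of the fibre normalize $G$.

* The map $\tau^k$ does, because the cover $\phi[N]$ and the base point are defined over $\mathbb F_q$.
* Multiplication by $\mu\in\mathbb F^\times$ does, because $(g,x)\mapsto(\mu^{1-q^j}g,\mu x)$ is an automorphism of $\phi[N]$ lying over an automorphism of the line that fixes $0$.

These operators make $V_N$ a module over $\mathbb F\{\tau^k\}$, in which $(\tau^k)^m=s$. Since $\gcd(k,m)=1$, Lemma 5 shows that this ring modulo $\ell$ is $M_m(B/\ell)$. So for each $\ell\mid N$ the operators act irreducibly on the $m$-dimensional space $V_N/\ell V_N$.

The group $U(W_0)\subset G$ is the product of its $\ell$-primary components. Apply Lemma 7 to the intersection of $G$ with each $\ell$-primary factor of $\mathrm{GL}(V_N)$. This gives $G=\mathrm{SL}(V_N)$, and proves (a) and (b).

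Now let $N\in A$ be nonconstant and prime to $t$. Write $NA\cap B=N'B$ and $R_0=B/N'\subseteq A/N$. By (1),
$$\phi[N]\cong\phi[N']/N\cong(A/N)^m,$$
with monodromy group $\mathrm{SL}_m(R_0)$. The map $\dot Y^1(N')\to\dot X(N)$ given by $E\mapsto E[N]$ is, on fibres, the inclusion
$$\mathbb P^{m-1}(R_0)\hookrightarrow\mathbb P^{m-1}(A/N).\tag{3}$$
Its source is a single orbit, and it is surjective exactly when $R_0=A/N$. The map $E\mapsto E[N]$ commutes with scaling. This proves the irreducibility criterion for both $\dot X(N)$ and $X(N)$. ∎

**Corollary 8.** Let $\Omega$ be a transitive $\mathrm{SL}_m(B/N)$-set, and put $U=U(W_0)$. The corresponding curve satisfies
$$2\mathfrak g-2=\delta|\Omega|-(1+\delta)\,|U\backslash\Omega|-|I\backslash\Omega|.\tag{4}$$

*Proof.* The degree of the different is the Artin conductor of the permutation representation, namely
$$\sum_{i\ge0}\frac{|\Omega|-|I_i\backslash\Omega|}{[I:I_i]}.$$
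Now use Proposition 6, the identity $\nu_m/\kappa=1+\delta$, and the Hurwitz formula. ∎

## 5. Proof of Theorem 2

### Quotients

Let $E$ be a finite $\mathcal O$-module of geometric points of $\phi$. Let $\Lambda$ be a separable polynomial in $\tau^k$ with kernel $E$ and leading coefficient $\pm1$. Then $\Lambda\phi_t$ kills $E$, so $\Lambda\phi_t=\phi'_t\Lambda$ for some $\phi'_t$.

The polynomial $\phi'_t$ is monic of degree $m$ and has no term below $\tau^j$. All its exponents are congruent to $j$ modulo $k$. Hence $\phi'_t=\tau^m-g'\tau^j$, where $g'=g\,c^{1-q^j}$ and $c$ is the coefficient of $\tau^0$ in $\Lambda$. So $\phi'$ belongs to our family, and $\Lambda$ is $\mathcal O$-linear. We write $\phi'=\phi/E$, taking $\Lambda$ monic in part (c).

### Part (a)

Let $\Omega_n$ be the set of pairs $(E,x_1)$ classified by $\ddot Y_n$, and put $R=B/S^n$. Fix a nonzero element $p_0$ of $P/S^n\cong A/S^n$ killed by $T$. The map $v\mapsto(\mathrm{im}\,v,v(p_0))$ gives an identification
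$$\Omega_n=\{\text{unimodular }v\in V_{S^n}\}/(1+SR),\qquad |\Omega_n|=(q^m-1)q^{(m-1)(n-1)}.\tag{5}$$
The group $\mathrm{SL}_m(R)$ is transitive on this set. By Theorem 1, $\ddot Y_n$ and its quotients are geometrically irreducible.

We use the isogenies $\lambda_x=x^{q^k-1}-\tau^k$ of [BBGS1, CCH], whose kernel is $\mathbb F_{q^k}x$. The coordinates below are those of [CCH]. A trace computation replaces their division by $k$.

Suppose $x\ne0$ and $\phi_T(x)=0$. We claim that for every $h$,
$$\mathrm{Tr}_k\big(\phi_T(h)/x\big)=\mathcal F(x,\lambda_xh)+1.\tag{6}$$
Write $h=x\xi$ and $y=\lambda_xh=x^{q^k}(\xi-\xi^{q^k})$. From $gx^{q^j}=x^{q^m}-x$ we get $\phi_t(h)=x\xi^{q^j}-y^{q^j}$. Hence
$$\phi_T(h)/x=\xi-\xi^{q^j}+y^{q^j}/x.$$
Since $\mathrm{Tr}_k(\xi-\xi^{q^j})=\mathrm{Tr}_j(\xi-\xi^{q^k})$, this proves (6).

*The field $F_n$.* Given $(E,x_1)\in\Omega_n$, put $E_i=E[S^i]$. Choose $h_i\in E_i$ with $S^{i-1}h_i=x_1$; it is unique modulo $E_{i-1}$. Define
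$$\Lambda_0=1,\qquad x_i=\Lambda_{i-1}h_i,\qquad\Lambda_i=\lambda_{x_i}\Lambda_{i-1}.$$
By induction $x_i\ne0$, $\Lambda_{i-1}E_i=\mathbb F_{q^k}x_i$ and $\ker\Lambda_i=E_i$. Since $Th_i\in E_{i-1}$, the point $x_i$ is killed by $T$ in $\phi/E_{i-1}$.

For $i<n$, consider $h=\Lambda_{i-1}h_{i+1}$ in $\phi/E_{i-1}$. We have $\lambda_{x_i}h=x_{i+1}$ and $Sh=x_i$. Also $Th=\mu x_i$ for some $\mu\in\mathbb F_{q^k}$. Since $\gcd(j,k)=1$,
$$x_i=Sh=(1+t+\dots+t^{k-1})(\mu x_i)=\mathrm{Tr}_k(\mu)\,x_i .$$
So $\mathrm{Tr}_k(\mu)=1$, and (6) gives $\mathcal F(x_i,x_{i+1})=0$.

We have constructed a Galois-equivariant map from $\Omega_n$ to the solutions of
$$x_1\ne0,\qquad\phi_T(x_1)=0,\qquad\mathcal F(x_i,x_{i+1})=0\quad(1\le i<n).$$
It is injective because $E=\ker\Lambda_n$. Since $\deg_y\mathcal F=q^{m-1}$, there are at most $|\Omega_n|$ solutions. So the map is bijective. As $g\in\mathbb F(x_1)$, the function field of $\ddot Y_n$ is $F_n$. By (5), every step has geometric degree $q^{m-1}$.

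Scaling acts by $x_i\mapsto\mu^{q^{k(i-1)}}x_i$, because $\lambda_{\mu x}(\mu h)=\mu^{q^k}\lambda_x(h)$. The function fields of $\dot Y_n$ and $Y_n$ are the fixed fields of $\mathbb F_q^\times$ and $\mathbb F^\times$.

*The field $G_n$.* The elements $X_i=x_i^{q-1}$ are fixed by $\mathbb F_q^\times$. The equation $\mathcal F(x_i,x_{i+1})=0$ says that $x_i/x_{i+1}$ equals the bracket in $\mathcal G(X_i,X_{i+1})$. Hence $\mathcal G(X_i,X_{i+1})=0$, and $F_n=\mathbb F(X_1,\dots,X_n)(x_1)$. This extension has degree at most $q-1$, so the $X_i$ generate the fixed field.

*The field $H_n$.* We use the substitution of [BBGS2]. The elements
$$y_i=x_i/x_{i-1}^{q^k},\qquad y_i'=x_i^{q^j}/x_{i-1}$$
are fixed by $\mathbb F^\times$ and satisfy $\mathrm{Tr}_j(y_i+b)=\mathrm{Tr}_k(a-y_i')$. By Euclid's algorithm there are $f_1,f_2\in\mathbb F_p[\tau]$ with $f_1\mathrm{Tr}_k+f_2\mathrm{Tr}_j=1$. Put $u_i=f_1(y_i+b)+f_2(a-y_i')$. Then
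$$y_i=\mathrm{Tr}_k(u_i)-b,\qquad y_i'=a-\mathrm{Tr}_j(u_i).$$
Directly from the definitions,
$$x_{i-1}^{q^m-1}=y_i'/y_i^{q^j},\qquad x_i^{q^m-1}=(y_i')^{q^k}/y_i.$$
Equating the two expressions for $x_i^{q^m-1}$ gives $\mathcal H(u_i,u_{i+1})=0$. For $n\ge2$ we have $F_n=\mathbb F(u_2,\dots,u_n)(x_1)$, an extension of degree at most $q^m-1$. So the $u_i$ generate the fixed field.

The degrees of the steps in $(G_n)$ and $(H_n)$ follow from those in $(F_n)$.

### Part (b)

The polynomial $S=1-(1-T)^k$ vanishes to order exactly $k_p$ at $T=0$. Hence $T^nA\cap B=S^{n'}B$. Also $B\to A/T^n$ is surjective if and only if $k_p=1$ or $n=1$. Now apply (3). The map $E\mapsto E[T^n]$ preserves the marked point and commutes with scaling, so the conclusion holds for all three curves.

### Part (c)

The group $\mathrm{SL}_m(B/N^n)$ is transitive on free direct summands of rank $r$. This gives geometric irreducibility.

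The map $(\phi,E)\mapsto(\phi,E[N])$ is finite étale away from $\infty$. So the fibre product is finite étale over the first affine $g$-line, and it suffices to compare geometric points.

A point of the fibre product is a chain of $\mathcal O$-modules $0=E_0\subset\dots\subset E_n$ in which $E_{i+1}/E_{i-1}\cong(A/N^2)^r$ has $N$-torsion $E_i/E_{i-1}$. Thus $E_i=NE_{i+1}+E_{i-1}$, and by induction $E_i=NE_{i+1}$. By Nakayama's lemma, $E_n$ is a quotient of $(A/N^n)^r$. Comparing orders gives $E_n\cong(A/N^n)^r$ and $E_i=E_n[N^i]$. Conversely, every point of $\dot Y^r(N^n)$ gives such a chain. ∎

## 6. Proof of Theorem 3

We apply (4) to the set $\Omega_n$ in (5), with $N=S^n$. Write a unimodular vector as $(v_0,v_1)\in W_0\oplus W_1$. Its *type* is the largest $i\le n$ with $v_1\in S^iW_1$. Its $U$-orbit is $(v_0+S^iW_0,\,v_1)$.

For type $0$, the $U$-orbits in $\Omega_n$ are the unimodular vectors of $W_1$ modulo $1+SR$. For type $n$, they are the unimodular vectors of $W_0$ modulo $1+SR$.

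For $0<i<n$, they are pairs of unimodular vectors in $W_0/S^i$ and $W_1/S^{n-i}$, modulo $1+SR$. This group acts on such pairs freely through its quotient of order $q^{\max(i,n-i)-1}$.

Reducing these unimodular vectors modulo $S$ shows that $\mathbb F_{q^k}^\times$, $\mathbb F_{q^j}^\times$ and $\mathbb F_{q^j}^\times\times\mathbb F_{q^k}^\times$ act freely on the three kinds of $U$-orbits, respectively. Proposition 6 therefore gives the following counts.

| Type | $U$-orbits | $I$-orbits |
|---|---|---|
| $0$ | $(q^k-1)Q^{k-1}$ | $Q^{k-1}$ |
| $n$ | $(q^j-1)Q^{j-1}$ | $Q^{j-1}$ |
| all $0<i<n$ together | $(q^j-1)(q^k-1)\Sigma_n$ | $(q-1)\Sigma_n$ |

Since $1+\delta=(q^m-1)/\big((q^j-1)(q^k-1)\big)$, formula (4) gives the genus of $F_n$.

For the other two towers we find the stabilizers of scaling. The action is free where $x_1\ne0,\infty$. The remaining points are the cusps, that is, the points above $g=\infty$. They correspond to the $I$-orbits in the table.

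Let $\mu\in\mathbb F^\times$, and use the notation of §3. There is an automorphism $\sigma$ of $L''$ over $\bar{\mathbb F}((\varepsilon))$ with
$$\sigma\theta=\mu\theta,\qquad\sigma\omega=\beta_0\omega,\qquad\sigma w=\beta_0w,\qquad\text{for some }\beta_0\in\mathbb F_{q^k}^\times.$$
Here $\mu^{\nu_m}=1$ if and only if $\beta_0^{\nu_k}=1$. Indeed, each condition says that $\sigma$ is trivial on the extension of $\bar{\mathbb F}((\varepsilon))$ of degree $q-1$.

We have $\sigma g=\mu^{1-q^j}g$. By (2), $\sigma_0=\mu^{-1}\sigma$ is an $\mathcal O$-linear automorphism of $\phi[N]$. It acts trivially on $W_0$ and by $\beta_0$ on $V_N/W_0$.

View $\xi\in\Omega_n$ as an $L''$-point of $\ddot Y_n$. It specializes to the same cusp as $\sigma\xi=\mu\cdot\sigma_0\xi$. So $\mu$ fixes that cusp if and only if $\sigma_0\xi\in I\xi$.

* In type $n$ this always holds, because $\sigma_0\xi=\xi$.
* In type $0$ it always holds, because $\beta$ is surjective.
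* In the other types it holds exactly when $\beta_0\in\beta(\ker\alpha)$. This subgroup has order $[L':L(\theta)]=\nu_k$, so the condition is $\mu^{\nu_m}=1$.

Let $\mathfrak g_d$ be the genus of the quotient of $\ddot Y_n$ by the subgroup of $\mathbb F^\times$ of order $d$. The tame Hurwitz formula gives
$$2\mathfrak g(F_n)-2=d(2\mathfrak g_d-2)+(d-1)(Q^{j-1}+Q^{k-1})+\big(\gcd(d,\nu_m)-1\big)(q-1)\Sigma_n .$$
Take $d=q-1$ and $d=q^m-1$, and note that $\gcd(q-1,\nu_m)=\gcd(q-1,m)$. ∎

For $n=2$ the formulas give $\mathfrak g(H_2)=0$ and the value of $\mathfrak g(F_2)$ found in [BBGS1, §2].

## 7. Proof of Theorem 4

### 7.1 Fixed points on congruence quotients

In this subsection $m\ge3$, and $a,b,c$ denote distinct matrix indices. For an open subgroup $H\subset\Gamma$, put $D=[\Gamma:H]$ and $\mathcal V=\mathbb C[\Gamma/H]$. The notation $o(D)$ refers to $D\to\infty$, uniformly in $H$.

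Write $e_{ab}(x)$ for the elementary matrices. For an open ideal $J\subseteq\hat B$, let $\mathcal V_{ab}(J)$ be the subspace fixed by $e_{ab}(J)$. Call $\gamma\in\Gamma$ *negligible* if it has $o(D)$ fixed points on $\Gamma/H$. The arguments below adapt commutator methods from character rigidity, as in Bekka [Be].

**Lemma 9.** For every open ideal $J$, we have $\dim\mathcal V_{ab}(J)=o(D)$.

*Proof.* Fix $0<\eta<1$. There are finitely many open ideals of index at most $1/\eta$. Let $J'$ be the product of $J$ with their intersection.

Decompose $\mathcal V=\bigoplus_\psi\mathcal V_\psi$ according to the characters of $e_{ac}(\hat B)$. Each summand is stable under $e_{ab}(\hat B)$ and $e_{bc}(\hat B)$. Since $[e_{ab}(x),e_{bc}(y)]=e_{ac}(xy)$, the element $e_{bc}(y)$ maps $\mathcal V_\psi\cap\mathcal V_{ab}(J)$ onto the eigenspace of $e_{ab}(J)$ in $\mathcal V_\psi$ with character $x\mapsto\psi(xy)$.

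The number of characters obtained in this way is the index of the open ideal $\{y:\psi(Jy)=1\}$. If $\psi$ is nontrivial on $J'$, this index exceeds $1/\eta$, and so
$$\dim\big(\mathcal V_\psi\cap\mathcal V_{ab}(J)\big)\le\eta\dim\mathcal V_\psi.$$
Summing over $\psi$ shows that $\mathcal V_{ab}(J)\cap\mathcal V_{ac}(J')$ has codimension at most $\eta D$ in $\mathcal V_{ab}(J)$. By symmetry the same holds for $\mathcal V_{ab}(J)\cap\mathcal V_{cb}(J')$.

As $m\ge3$, any two off-diagonal positions are connected by moves within rows and columns. Iterating the estimate gives an open ideal $J_0$, independent of $H$, such that
$$\dim\mathcal V_{ab}(J)\le m^2\eta D+\dim\mathcal V^{\Gamma_0}.$$
Here $\Gamma_0$ is the closed subgroup generated by all elementary matrices with off-diagonal entry in $J_0$.

The group $\Gamma_0$ is open. For $\ell\nmid J_0$ it contains $\mathrm{SL}_m(B_\ell)$. For $\ell\mid J_0$ it contains the congruence subgroup of $\mathrm{SL}_m(B_\ell)$ of level $J_0^2$. This follows from Gaussian elimination and the identity
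$$e_{12}(x)e_{21}(y)=e_{21}(y/z)\,\mathrm{diag}(z,z^{-1})\,e_{12}(x/z),\qquad z=1+xy.$$
Hence $\dim\mathcal V^{\Gamma_0}\le[\Gamma:\Gamma_0]$ is bounded independently of $H$. Since $\eta$ was arbitrary, the lemma follows. ∎

**Proposition 10.** Suppose that $\gamma\in\Gamma$ is nonscalar in every $\mathrm{SL}_m(B_\ell)$, and nonscalar modulo all but finitely many $\ell$. Then $\gamma$ is negligible.

*Proof.* **Step 1: transvections.** Let $h$ be a unimodular form, and let $y\in\ker h$ have coordinates that generate an open ideal $x\hat B$. We show that $1+yh$ is negligible.

As $m\ge3$, this element is conjugate in $\Gamma$ to $e_{12}(x)$. Decompose $\mathcal V$ under $e_{13}(\hat B)$. Conjugation by $e_{23}(x')$ multiplies the trace of $e_{12}(x)$ on $\mathcal V_\psi$ by $\psi(xx')^{\pm1}$. So this trace is zero unless $\psi(x\hat B)=1$. The number of fixed points is the trace on $\mathcal V$, and is therefore at most $\dim\mathcal V_{13}(x\hat B)=o(D)$.

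**Step 2: commutators.** Let $\gamma'\in\Gamma$, and let $u:(B,+)\to\Gamma$ be a homomorphism. Suppose that $\gamma'^{-1}u(-x)\gamma'u(x)$ is negligible for all $x\ne0$. We show that $\gamma'$ is negligible.

Let $\Phi$ be the fixed set of $\gamma'$, and take distinct $x_1,\dots,x_r\in B$. The displayed commutator fixes $\Phi\cap u(-x)\Phi$ pointwise. So the sets $u(x_i)\Phi$ have pairwise intersections of size $o(D)$. Hence $r|\Phi|\le D+o(D)$ for each fixed $r$, which gives $|\Phi|=o(D)$.

**Step 3.** By the hypothesis on $\gamma$, there is a unimodular $v\in\hat B^m$ such that $v$ and $v'=\gamma^{-1}v$ are linearly independent over every $B_\ell$ and modulo almost every $\ell$.

As $m\ge3$, there are forms $h,f$, part of a basis of the dual module, with $h(v)=h(v')=f(v)=0$. Choose $y$ with $h(y)=0$ and $f(y)=1$. Put $u(x)=1+xvf$ and $u'(x)=1+xyh$.

For $0\ne x\in B$, the element
$$\gamma_x=\gamma^{-1}u(-x)\gamma u(x)=\big(1-xv'(f\gamma)\big)(1+xvf)$$
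satisfies $h\gamma_x=h$. Also $\gamma_xy-y=x(v-zv')$ for some $z\in\hat B$. This vector lies in $\ker h$, and by the choice of $v$ its coordinates generate an open ideal. For $0\ne x'\in B$,
$$\gamma_x^{-1}u'(-x')\gamma_xu'(x')=1+x'\,\gamma_x^{-1}(\gamma_xy-y)\,h,$$
which is negligible by Step 1. By Step 2, every $\gamma_x$ is negligible. By Step 2 again, so is $\gamma$. ∎

### 7.2 Counting points

Let $C$ be the curve of an open subgroup $H\subset\Gamma$ of index $D$, and fix $r\ge1$. By Theorem 1, $C$ has exactly $D$ points above $g=0$, all rational over $\mathbb F$.

**The case $m\ge3$.** The group $U(W_0)$ contains a conjugate of $e_{1m}(B/N)$. By Lemma 9, both $U$ and $I$ have $o(D)$ orbits on $\Gamma/H$. So $C$ has $o(D)$ cusps, and (4) gives
$$2\mathfrak g(C)-2=\delta D+o(D).$$

Now specialize to $g=g_0\in\mathbb F_{q^{mr}}^\times$. The $\mathbb F_{q^{mr}}$-points above $g_0$ are the fixed points of the Frobenius element $\gamma=t^{-r}\tau^{mr}$.

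Suppose that $\gamma$ is scalar modulo a level $N$ with $\deg_tN>r$. Then $\tau^{mr}$ agrees on $\phi[N]$ with $\phi_f$ for some $f\in A$ with $\deg_tf<\deg_tN$. The difference $\tau^{mr}-\phi_f$ has $\tau$-degree less than $m\deg_tN$, but it has $q^{m\deg_tN}$ roots. So $\phi_f=\tau^{mr}$.

In particular $f$ is nonconstant. Since $g_0\ne0$, the lowest term of $\phi_f$ has degree $j\,\mathrm{ord}_tf$. This is less than the top degree $m\deg_tf$, a contradiction.

Thus $\gamma$ is scalar modulo only finitely many ideals, and Proposition 10 applies. Summing over the finitely many $g_0$ gives
$$\#C(\mathbb F_{q^{mr}})=D+o(D).$$
The limit is therefore $2/\delta$.

**The case $m=2$.** The genus tends to infinity with $D$, because $C$ has at least $D$ rational points. By (4), $D\ge(q-1)(\mathfrak g-1)$.

We use the generalized Drinfeld–Vlăduţ inequality [T]. It says that if, along a sequence of curves over $\mathbb F_{q^2}$ with $\mathfrak g\to\infty$, the number of places of degree $d$ divided by $\mathfrak g$ tends to $\beta_d$ for each $d$, then
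$$\sum_{d\ge1}\frac{d\,\beta_d}{q^d-1}\le1.$$
Along any subsequence where these limits exist we have $\beta_1\ge q-1$. Hence $\beta_1=q-1=2/\delta$ and $\beta_d=0$ for $d>1$. This gives the claim for every $r$.

**The tower $(H_n)$.** The curve $Y_n$ has exactly $Q^{m-1}$ points above $x_1^{q^m-1}=1$, all rational. They are the images of the points of $\ddot Y_n$ above $g=0$.

Every other $\mathbb F_{q^{mr}}$-point of $Y_n$ lifts to a point of $\ddot Y_n$ with $g\ne0$, defined over the extension of $\mathbb F_{q^{mr}}$ of degree $q^m-1$. By the cases above there are $o(Q^{m-1})$ such points. Theorem 3 gives $2\mathfrak g(H_n)\sim\delta Q^{m-1}$, so the limit is again $2/\delta$. ∎
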